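# Recognising t-perfect and h-perfect graphs is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is t-perfect if its stable set polytope is described by the trivial, edge and odd-cycle inequalities. We settle the complexity of recognising these graphs: the problem is coNP-complete, even for subcubic graphs that become bipartite after deleting two edges. The same holds for h-perfect graphs, and recognising strongly t-perfect graphs is coNP-hard. More generally, recognition is coNP-hard for every class that contains the strongly t-perfect graphs and excludes some t-minor. For every fixed $r\ge1$, it is also NP-hard to distinguish graphs whose edge relaxation has Chvátal rank, or Lovász–Schrijver rank, at most 1 from those where the rank exceeds $r$.

## 1. Introduction

Graphs are finite and simple. The stable set polytope $\mathrm{STAB}(G)$ is the convex hull of the incidence vectors of the stable sets of $G$. Write $x(U)=\sum_{v\in U}x_v$, and define three relaxations.

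- $\mathrm{FRAC}(G)$ is given by $0\le x\le 1$ and $x_u+x_v\le1$ for all edges $uv$.
- $\mathrm{TSTAB}(G)$ adds $x(V(C))\le(|V(C)|-1)/2$ for all odd cycles $C$.
- $\mathrm{HSTAB}(G)$ further adds $x(K)\le 1$ for all cliques $K$.

The graph $G$ is *t-perfect* if $\mathrm{TSTAB}(G)=\mathrm{STAB}(G)$, and *h-perfect* if $\mathrm{HSTAB}(G)=\mathrm{STAB}(G)$. The two notions agree for $K_4$-free graphs. The graph is *strongly t-perfect* if the system defining $\mathrm{TSTAB}(G)$ is totally dual integral. This implies t-perfection.

The study of t-perfect graphs goes back to Chvátal [11] in 1975. Whether they can be recognised in polynomial time, as perfect graphs can [8], is one of the basic questions about them; see [2], [6] and [20, Ch. 68].

### Previous results

Recognising t-perfect graphs is known to be in coNP [20, Ch. 68]. Polynomial algorithms are known for the following cases:

- t-perfection of claw-free graphs (Bruhn and Schaudt [6]), $P_5$-free graphs (Bruhn and Fuchs [5]) and fork-free graphs (Cao and Wang [7]);
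- h-perfection of line graphs (see Benchetrit and Sebő [3]);
- deciding whether all subgraphs, induced or not, are t-perfect (Gerards and Shepherd [16]).

Testing whether an arbitrary rational polytope has Chvátal rank at most one is NP-hard (see Cornuéjols, Lee and Li [12]), but that result does not cover the polytopes $\mathrm{FRAC}(G)$. To our knowledge, no hardness result was known for t-perfection, h-perfection or strong t-perfection.

### New results

A graph is *subcubic* if its maximum degree is at most three.

**Theorem 1.** *Recognising t-perfect graphs and recognising h-perfect graphs are coNP-complete. Recognising strongly t-perfect graphs is coNP-hard. These statements hold even for subcubic graphs of girth at least six that become bipartite after deleting two edges. Under the Exponential Time Hypothesis, none of the three problems can be solved in time $2^{o(n)}$ on $n$-vertex graphs.*

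The degree bound and the number of deleted edges are best possible. Graphs of maximum degree two, and graphs that become bipartite after deleting one edge, are always strongly t-perfect (Fact B below).

A *t-contraction* at a vertex with a stable neighbourhood contracts all edges incident with that vertex. A *t-minor* is obtained by vertex deletions and t-contractions. Our second theorem gives a much wider gap between the two kinds of instance.

**Theorem 2.** *Given a 3-CNF formula $\varphi$ and a graph $H$, one can construct in polynomial time a subcubic graph $G$ of girth at least six such that:*

- *if $\varphi$ is unsatisfiable, then $G$ is strongly t-perfect;*
- *if $\varphi$ is satisfiable, then $H$ is a t-minor of $G$.*

Let $\Gamma$ be the Chvátal–Gomory closure or one of the Lovász–Schrijver operators $N$, $N_+$ [19]. The *$\Gamma$-rank* of $G$ is the least $r$ with $\Gamma^r(\mathrm{FRAC}(G))=\mathrm{STAB}(G)$.

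**Corollary 3.**

1. *Let $\mathcal C$ be a class containing all strongly t-perfect graphs, and suppose that some graph is not a t-minor of any member of $\mathcal C$. Then recognising $\mathcal C$ is coNP-hard.*
2. *For every fixed graph $H$ that is not t-perfect, deciding whether $H$ is a t-minor of a given graph is NP-complete.*
3. *For each of the three operators $\Gamma$ and every fixed $r\ge1$, it is NP-hard to distinguish graphs of $\Gamma$-rank greater than $r$ from graphs of $\Gamma$-rank at most $1$.*

*All three statements hold for subcubic inputs of girth at least six.*

### The idea and its sources

Fuchs and Gellert [14], following Benchetrit and Bruhn [2], characterise the t-perfect triangulations of the projective plane by turning odd holes into *loose odd wheels*. Their basic step [14, Observation 11] concerns an odd hole through a vertex of degree four. Another vertex then sees three consecutive vertices of the hole, and this destroys t-perfection. For a duplicated vertex of a 5-cycle, this obstruction also appears in [1].

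We place this local configuration at a single point of an otherwise t-perfect graph. A loose odd wheel then appears if some odd hole passes through that point. Deciding whether such a hole exists is NP-hard, by a variant of Bienstock's reduction [4] (Section 4). If there is none, we show that the whole graph is strongly t-perfect (Section 3).

## 2. Preliminaries

For $w\in\mathbb Z_{\ge0}^{V(G)}$, let $\alpha_w(G)$ be the maximum weight of a stable set. A *$w$-cover* is a multiset of vertices, edges and odd cycles of $G$ in which each vertex $v$ lies in at least $w(v)$ members. Vertices and edges cost 1, and an odd cycle $C$ costs $(|V(C)|-1)/2$.

Every $w$-cover costs at least $\alpha_w(G)$. By linear programming duality, $G$ is strongly t-perfect if and only if for every such $w$ there is a $w$-cover of cost $\alpha_w(G)$; see [20, Ch. 68].

We use three published facts.

**Fact A** (Gerards and Shepherd [16]). *Every t-minor of a t-perfect graph is t-perfect.*

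The graph $K_4$ is not t-perfect, as the vector $(\frac13,\frac13,\frac13,\frac13)$ shows. A t-contraction at an interior vertex of a subdivided edge of length at least three shortens it by two. Hence:

> (1) If $G$ has an induced subdivision of $K_4$ in which all six paths have odd length, then $G$ is not t-perfect.

An *odd-$K_4$* is a subdivision of $K_4$ in which all four triangles have become odd cycles.

**Fact B** (Gerards [15]). *A graph with no odd-$K_4$ subgraph is strongly t-perfect.*

Each edge of an odd-$K_4$ lies in only two of those four odd cycles. Hence:

> (2) If $G-e$ is bipartite for some edge $e$, then $G$ is strongly t-perfect.

**Fact C** (weighted Kőnig theorem, see [20]). *If $G$ is bipartite and $w\in\mathbb Z_{\ge0}^{V(G)}$, there is a $w$-cover by vertices and edges of cost $\alpha_w(G)$.*

## 3. Gluing along even pairs

Two distinct vertices form an *even pair* if no induced path between them has odd length. In particular, they are nonadjacent.

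The next lemma starts from the exchange argument that Bruhn and Fuchs [5] use for harmonious cutsets. Their result concerns t-perfection. We need to construct integral covers as well.

**Lemma 4.** *Let $B$ be a bipartite graph with a fixed bipartition. For $i=1,\dots,\ell$, let $s_i,t_i$ be distinct vertices in the same class of $B$, and let $F_i$ be a strongly t-perfect graph in which $s_i,t_i$ is an even pair. Suppose that $V(F_i)\cap V(B)=\{s_i,t_i\}$ and that the sets $V(F_i)\setminus V(B)$ are pairwise disjoint. Then $G=B\cup F_1\cup\dots\cup F_\ell$ is strongly t-perfect.*

*Proof.* Fix $w\in\mathbb Z_{\ge0}^{V(G)}$. For $Z\subseteq\{s_i,t_i\}$, put
$$f_i(Z)=\max\{w(S\setminus Z): S\text{ stable in }F_i,\ S\cap\{s_i,t_i\}=Z\}.$$
The function $f_i$ is nonincreasing under inclusion, and
$$\alpha_w(G)=\max_{S\text{ stable in }B}\Big(w(S)+\sum_i f_i(S\cap\{s_i,t_i\})\Big).\tag{3}$$

**Step 1: each $f_i$ is supermodular.** Drop the index $i$. We claim that
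$$f(\emptyset)+f(\{s,t\})\ge f(\{s\})+f(\{t\}).\tag{4}$$
Let $S$ and $S'$ attain $f(\{s\})$ and $f(\{t\})$. The graph $F[S\triangle S']$ is bipartite, with $s$ and $t$ on opposite sides. A shortest path between them in this graph would be an odd induced path of $F$, so they lie in different components.

Let $K$ be the vertex set of the component containing $s$. Then $S\triangle K$ and $S'\triangle K$ are stable, and they meet $\{s,t\}$ in $\emptyset$ and $\{s,t\}$ respectively. Together they contain each vertex as often as $S$ and $S'$ do. This proves (4).

**Step 2: replace each $F_i$ by a weighted path.** Define
$$c_i=f_i(\{s_i,t_i\}),\qquad a_i=f_i(\{t_i\})-c_i,\qquad b_i=f_i(\{s_i\})-c_i,$$
$$d_i=f_i(\emptyset)-a_i-b_i-c_i.$$
These are nonnegative integers, by monotonicity and (4). Checking the four choices of $Z$ gives
$$f_i(Z)-c_i=a_i[s_i\notin Z]+b_i[t_i\notin Z]+d_i[Z=\emptyset],\tag{5}$$
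where a bracket is 1 if its condition holds and 0 otherwise.

Let $D_i$ be the path $\hat a_i\,s_i\,\hat d_i\,t_i\,\hat b_i$, where $\hat a_i,\hat d_i,\hat b_i$ are new vertices of weights $a_i,d_i,b_i$. The right side of (5) is the largest weight of new vertices that can be added to $Z$ to form a stable set of $D_i$.

The graph $B^*=B\cup D_1\cup\dots\cup D_\ell$ is bipartite, because $s_i$ and $t_i$ lie in the same class. Let $w^*$ equal $w$ on $B$ and the weights above on the new vertices. By (3) and (5),
$$\alpha_w(G)=\alpha_{w^*}(B^*)+\sum_i c_i.\tag{6}$$

**Step 3: transfer a cover back to $G$.** By Fact C, $B^*$ has a $w^*$-cover $\mathcal K$ by vertices and edges with $|\mathcal K|=\alpha_{w^*}(B^*)$. Let $\mathcal K_i$ consist of the members containing a new vertex of $D_i$. Let $\mathcal K_0$ consist of the remaining members, which are vertices and edges of $B$. These multisets partition $\mathcal K$.

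Let $\lambda_i$ and $\mu_i$ be the numbers of members of $\mathcal K_i$ containing $s_i$ and $t_i$, respectively. Define $w_i$ on $F_i$ by $w_i(s_i)=\lambda_i$, $w_i(t_i)=\mu_i$, and $w_i=w$ elsewhere.

The multiset $\mathcal K_i$ covers the path $D_i$ with weights $(a_i,\lambda_i,d_i,\mu_i,b_i)$. Its size is therefore at least the weight of any stable set of that path. By (5),
$$|\mathcal K_i|\ \ge\ \max_Z\big(f_i(Z)-c_i+w_i(Z)\big)\ =\ \alpha_{w_i}(F_i)-c_i.$$
Since $F_i$ is strongly t-perfect, it has a $w_i$-cover $\mathcal K_i'$ of cost at most $|\mathcal K_i|+c_i$.

This cover meets the demand $w$ on $V(F_i)\setminus V(B)$, and it covers $s_i$ and $t_i$ at least as often as $\mathcal K_i$ does. So $\mathcal K_0,\mathcal K_1',\dots,\mathcal K_\ell'$ together form a $w$-cover of $G$. Its cost is at most $|\mathcal K|+\sum_i c_i$, which is $\alpha_w(G)$ by (6). ∎

## 4. Odd induced paths in nearly bipartite graphs

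The construction in this section follows the scheme of Bienstock [4]. The hexagonal junctions come from the subcubic version of Lévêque, Lin, Maffray and Trotignon [18]. Adjusting path lengths to obtain a bipartite graph follows Diot, Tavenas and Trotignon [13]. We need these features together, so we give a full proof.

**Lemma 5.** *From a 3-CNF formula $\varphi$ one can construct in polynomial time a graph $F$, with vertices $s,t$ and an edge $e$, such that:*

1. *$F$ is subcubic and has girth at least six, and $s,t$ have degree one and distance at least six;*
2. *$F-e$ is bipartite, with $s$ and $t$ in the same class;*
3. *$F$ has an odd induced $s$–$t$ path if and only if $\varphi$ is satisfiable.*

*Proof.* Let $\varphi$ have $m$ clauses, each with three occurrences of literals; repeated literals are allowed. A *conflict* is an unordered pair of occurrences of complementary literals. List the conflicts as $\{o(i,1),o(i,2)\}$ for $i=1,\dots,k$. Adding a tautological clause if necessary, assume $k\ge1$.

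The formula is satisfiable if and only if one can select an occurrence from each clause without selecting both members of any conflict.

**Construction.** Start with the following disjoint graphs, called *pieces*:

- the single vertices $s$ and $t$;
- for each conflict $i$, two hexagons $X_i=x_i^0x_i^1\cdots x_i^5x_i^0$ and $Y_i=y_i^0y_i^1\cdots y_i^5y_i^0$;
- for each conflict $i$ and each $c\in\{1,2\}$, two three-vertex paths $p_{ic}\,g_{ic}\,p'_{ic}$ and $q_{ic}\,h_{ic}\,q'_{ic}$, whose middle vertices are called *gates*;
- for each clause $j$, two edges $u_ju_j'$ and $v_jv_j'$.

A *link* $a\sim b$ is an $a$–$b$ path whose interior vertices are new and have degree two. Add the following links.

**(L1)** Add $s\sim x_1^0$ and $t\sim x_1^3$. For $i<k$, add $y_i^0\sim x_{i+1}^0$ and $y_i^3\sim x_{i+1}^3$.

**(L2)** For each $i$ and $c$, add two *rails* of three links each:
$$x_i^c\sim p_{ic}\sim q_{ic}\sim y_i^c,\qquad x_i^{c+3}\sim p'_{ic}\sim q'_{ic}\sim y_i^{c+3}.$$
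These rails and the gates $g_{ic},h_{ic}$ form the *track* $T_{ic}$. We say that it *belongs to* the occurrence $o(i,c)$.

**(L3)** For each occurrence $o$ in clause $j$, put $(a,b)=(u_j,v_j)$ if $o$ is the first occurrence of the clause, and $(a,b)=(u_j',v_j')$ otherwise. Let $(g_1,h_1),\dots,(g_r,h_r)$ be the gate pairs of the tracks belonging to $o$, in any order. Add
$$a\sim g_1,\quad h_1\sim g_2,\quad\dots,\quad h_r\sim b.$$
If $r=0$, add $a\sim b$ instead. These links and tracks form the *route* of $o$.

**(L4)** Add $y_k^0\sim u_1$, the links $v_j\sim u_{j+1}$ for $j<m$, and the *last link* $v_m\sim y_k^3$.

To fix the lengths, properly 2-colour each piece, giving $s$ and $t$ the same colour. A link has length three if its ends have different colours, and length four otherwise. For the last link, reverse this rule. Let $e$ be the second edge of the last link, counted from $v_m$. Both ends of $e$ are interior to that link.

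This defines $F$. It has $O(k+m)$ vertices.

**Properties 1 and 2.** Each hexagon vertex and each gate has two neighbours in its piece and one link. The vertices $s,t$ have one link each. Every other vertex of a piece has one neighbour in its piece and two links. So $F$ is subcubic.

No link joins a piece to itself. Hence every cycle other than the hexagons, and every $s$–$t$ path, contains at least two links and has length at least six.

The colouring extends to $F$ so that $e$ is the only monochromatic edge. This proves property 2. It also shows that an $s$–$t$ path is odd exactly when it contains $e$.

**A satisfying selection gives an odd induced path.** Select one occurrence from each clause, with no conflict fully selected. For each conflict $i$, choose a track $T_{ic}$ whose occurrence $o(i,c)$ is not selected.

Run two paths from $s$ and $t$ to $y_k^0$ and $y_k^3$, using the links (L1) and the rails of the chosen tracks. In $X_i$, use the edges $x_i^0x_i^1$ and $x_i^3x_i^4$ if $c=1$, and the edges $x_i^0x_i^5$ and $x_i^3x_i^2$ if $c=2$. Use the corresponding edges in $Y_i$.

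Join $y_k^0$ to $y_k^3$ through the links (L4) and the routes of the selected occurrences, using $u_ju_j'$ and $v_jv_j'$ where needed. Cross each track of such a route by $g_{ic}\,p_{ic}\sim q_{ic}\,h_{ic}$. These tracks belong to selected occurrences, so they differ from the tracks chosen above.

We obtain an $s$–$t$ path $P$ containing $e$. Every link either lies in $P$ or has no interior vertex in $P$, so a chord would lie inside a piece. But $P$ meets each hexagon in two opposite edges. It meets each three-vertex piece in nothing, in its two ends, or in an edge of $P$. It contains both ends of $u_ju_j'$ or $v_jv_j'$ only when it uses that edge. So $P$ is induced.

**An odd induced path gives a satisfying selection.** Let $P$ be an induced $s$–$t$ path containing $e$. Call the two components of $P-e$ *strands*, and traverse them from $s$ and from $t$. Both end in the interior of the last link.

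No edge other than $e$ joins the two strands. Thus a vertex of a piece is not on $P$ if it has a neighbour in that piece on each strand. This gives two rules.

*Gate rule.* Suppose the strands enter a three-vertex piece through links at its two ends. Then its gate is not on $P$, so both strands continue along their rails.

*Hexagon rule.* Suppose the strands enter a hexagon through the links at two opposite vertices. Each must next move to a neighbour in the hexagon. These two neighbours are nonadjacent, which forces them to be opposite. Each of the remaining two vertices now has a neighbour on both strands, so neither is on $P$. The strands therefore leave through the links at the second opposite pair.

Suppose the strands enter $X_i$ at $x_i^0,x_i^3$, as they do for $i=1$. By the two rules, they follow the two rails of one track $T_{ic}$ and enter $Y_i$ at opposite vertices. Neither the gates of $T_{ic}$ nor the two unused vertices of $X_i$ are on $P$.

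The strands leave $Y_i$ either at $y_i^0,y_i^3$ or along the rails of $T_{i,3-c}$. In the second case, the gate rule forces them to the two unused vertices of $X_i$, a contradiction. So they leave at $y_i^0,y_i^3$. By induction, this description holds for every $i$.

Every hexagon vertex has now either been traversed or been shown not to lie on $P$. The rest of $P$ therefore consists of the links $y_k^0\sim u_1$ and $v_m\sim y_k^3$, together with a $u_1$–$v_m$ path $R$ that avoids all hexagons.

After the hexagons are deleted, what remains of a track is attached to the rest of the graph only by the two links at its gates. The clauses are then joined in series. Within clause $j$, every $u_j$–$v_j$ path runs through one of the three routes and contains all gates of that route.

Select in each clause the occurrence whose route is used by $R$. For each conflict $i$, the gates of the track $T_{ic}$ followed by the strands are not on $P$. Hence $o(i,c)$ is not selected, and $\varphi$ is satisfiable. ∎

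## 5. Proof of Theorem 1

### Hardness

Take $F,s,t,e$ from Lemma 5. Form $G_1$ by adding two adjacent vertices $a,a'$, each adjacent to both $s$ and $t$. Then $G_1$ is subcubic and $K_4$-free, and $G_1-\{e,aa'\}$ is bipartite.

Suppose $\varphi$ is satisfiable, and let $P$ be an odd induced $s$–$t$ path in $F$. Then $P$ and $a$ form an odd hole, on which $a'$ sees exactly the three consecutive vertices $s,a,t$. This is the loose odd wheel of [14]. It is an induced subdivision of $K_4$ with all six paths odd, so $G_1$ is not t-perfect by (1).

Suppose $\varphi$ is unsatisfiable. Then $s,t$ is an even pair both in $F$ and in $G_1[\{s,t,a,a'\}]$. Both graphs are strongly t-perfect by (2). Apply Lemma 4 with $B$ the edgeless graph on $\{s,t\}$. It shows that $G_1$ is strongly t-perfect.

Thus t-perfection, h-perfection and strong t-perfection of $G_1$ are each equivalent to the unsatisfiability of $\varphi$.

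### Girth six

Let $B$ be a 6-cycle $b_1b_2\cdots b_6b_1$. Form $G_2$ by attaching two copies of $F$, one with $(s,t)=(b_1,b_3)$ and one with $(s,t)=(b_2,b_4)$. By Lemma 5, $G_2$ is subcubic, has girth at least six, and becomes bipartite after deleting the two copies of $e$.

If $\varphi$ is unsatisfiable, then $G_2$ is strongly t-perfect by (2) and Lemma 4. Otherwise, take an odd induced $s$–$t$ path in each copy. With $B$, these paths induce a subdivision of $K_4$ with branch vertices $b_1,\dots,b_4$ and all six paths odd. By (1), $G_2$ is not t-perfect, and so it has none of the three properties.

### The exponential lower bound

By the sparsification lemma [17], the Exponential Time Hypothesis excludes a $2^{o(m)}$ algorithm for 3-SAT with $m$ clauses.

Replace the occurrences of each variable by distinct new variables, and force these to be equal by a cycle of implications. Pad the two-literal clauses by repeating a literal. The new formula has $O(m)$ clauses, and each variable occurs a bounded number of times. It therefore has $O(m)$ conflicts, so $G_2$ has $O(m)$ vertices.

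### Membership in coNP

For t-perfection we recall the standard certificate. It is a nonintegral vertex $x$ of $\mathrm{TSTAB}(G)$, together with $n$ linearly independent defining inequalities that are tight at $x$. The vector $x$ has polynomial bit size.

To verify $x\in\mathrm{TSTAB}(G)$, first check $x\in\mathrm{FRAC}(G)$. Then give each edge $uv$ the nonnegative length $1-x_u-x_v$. The odd-cycle inequalities say that every odd cycle has length at least one. This can be checked by shortest paths in the bipartite double cover.

For h-perfection we must also handle the possibly exponential number of clique inequalities. We allow two types of certificate that $G$ is not h-perfect.

*Type 1: a vertex $v$ and an induced odd hole or odd antihole $D$ in its neighbourhood.* Let $\alpha$ and $\omega$ be the stability and clique numbers of $D$, so that $|V(D)|=\alpha\omega+1$ and $\omega\ge2$. Put $x_v=1/2$, put $x=1/(2\omega)$ on $D$, and put $x=0$ elsewhere.

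All clique inequalities hold. Every odd cycle $C$ satisfies
$$x(V(C))\le\tfrac12+\tfrac14(|V(C)|-1)\le\tfrac12(|V(C)|-1).$$
However, $x$ violates $x(V(D))+\alpha x_v\le\alpha$, which is valid for $\mathrm{STAB}(G)$. So $G$ is not h-perfect.

*Type 2: a nonintegral vertex $x$ of $\mathrm{HSTAB}(G)$.* It comes with $n$ linearly independent tight inequalities. For each vertex $v$, it also comes with an expression of the restriction of $x$ to the closed neighbourhood of $v$ as a convex combination of stable sets. Every clique lies in a closed neighbourhood, so these expressions certify all clique inequalities. The other inequalities are checked as before.

Suppose $G$ is not h-perfect and has no certificate of type 1. By the Strong Perfect Graph Theorem [9], every closed neighbourhood induces a perfect graph. The stable set polytope of a perfect graph is given by the nonnegativity and clique inequalities [11]. So the required convex combinations exist for any nonintegral vertex of $\mathrm{HSTAB}(G)$. By Carathéodory's theorem they can be chosen with at most $n+1$ terms and polynomial bit size. Hence a certificate of type 2 exists. ∎

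## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* For each $v\in V(H)$, take a path $R_v$ with $2\max\{\deg_H(v),1\}-1$ vertices. Call its first, third, fifth, … vertices *ports*. Let $B$ be the disjoint union of these paths, with all ports in the same class.

For each edge $uv$ of $H$, attach a copy of the graph $F$ from Lemma 5, identifying $s$ with a port of $R_u$ and $t$ with a port of $R_v$. Use each port at most once. The resulting graph $G$ is subcubic. Since $B$ is a forest, every cycle lies in a copy of $F$ or contains an $s$–$t$ path of a copy. So $G$ has girth at least six.

If $\varphi$ is unsatisfiable, then $G$ is strongly t-perfect by (2) and Lemma 4.

If $\varphi$ is satisfiable, keep only $B$ and one odd induced $s$–$t$ path in each copy of $F$. Call this induced subgraph $G'$. Removing the last edge of each kept path leaves disjoint induced trees $U_v\supseteq R_v$, one for each $v\in V(H)$.

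Call the colour class of $U_v$ containing its ports *even*, and the other class *odd*. The removed edges correspond to the edges of $H$. Since the kept paths have odd length, the edge corresponding to $uv$ joins an even vertex of $U_u$ to an even vertex of $U_v$.

Every odd vertex has exactly two neighbours in $G'$, both in its own tree. Successive t-contractions at the odd vertices shrink each $U_v$ to a single vertex and produce $H$. ∎

*Proof of Corollary 3.* For part 1, apply Theorem 2 with the excluded graph as $H$. For part 2, hardness follows from Theorem 2 and Fact A. A sequence of deletions and t-contractions certifies membership in NP.

For part 3, we use two known properties of each operator $\Gamma$.

- We have $\mathrm{STAB}(G)\subseteq\Gamma^r(\mathrm{FRAC}(G))\subseteq\mathrm{TSTAB}(G)$ for all $r\ge1$ [10, 19]. So t-perfect graphs have $\Gamma$-rank at most one.
- The $\Gamma$-rank is unbounded. Complete graphs show this for the Chvátal–Gomory closure [10] and for $N$ [19]. Line graphs of odd complete graphs show it for $N_+$ (Stephen and Tunçel [21]).

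Fix $H$ of $\Gamma$-rank greater than $r$, and construct $G$ as above. It suffices to show that $G$ has rank greater than $r$ when $\varphi$ is satisfiable.

Define an affine map $\iota:\mathbb R^{V(H)}\to\mathbb R^{V(G)}$ by letting $\iota(x)$ equal $x_v$ on the even vertices of $U_v$, $1-x_v$ on its odd vertices, and $0$ outside $G'$. Then $\iota(\mathrm{FRAC}(H))\subseteq\mathrm{FRAC}(G)$. Moreover,
$$\iota(x)\in\mathrm{STAB}(G)\quad\Longrightarrow\quad x\in\mathrm{STAB}(H).\tag{7}$$
Indeed, every stable set used in a convex combination for $\iota(x)$ lies in $G'$ and contains exactly one end of every edge of every $U_v$. Its incidence vector is therefore $\iota(y)$, where $y$ is the incidence vector of a stable set of $H$. Reading the combination at the ports gives (7).

We next show that, for convex subsets $P,Q$ of the two unit cubes,
$$\iota(P)\subseteq Q\quad\Longrightarrow\quad\iota(\Gamma(P))\subseteq\Gamma(Q).\tag{8}$$

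For the Chvátal–Gomory closure, let $c^Tz\le\beta$ be valid for $Q$, with $c$ integral. The affine function $c^T\iota(x)$ has integer coefficients and an integer constant term. It is at most $\beta$ on $P$, and hence at most $\lfloor\beta\rfloor$ on $\Gamma(P)$.

For $N$ and $N_+$, write $\widehat P=\{\lambda(1,x):\lambda\ge0,\ x\in P\}$. By definition, $x\in N(P)$ if there is a symmetric matrix $Y$ with
$$Ye_0=\operatorname{diag}Y=(1,x),\qquad Ye_v,\ Y(e_0-e_v)\in\widehat P\quad\text{for all }v.$$
For $N_+$, the matrix must also be positive semidefinite.

Let $A$ be the matrix with $A(1,x)=(1,\iota(x))$ for all $x$. Then $A\widehat P\subseteq\widehat Q$. Each row $\rho^T$ of $A$ has $\rho$ of the form $e_0$, $0$, $e_v$ or $e_0-e_v$. For each such $\rho$ we have $\rho^TY\rho=\rho^TYe_0$, and both $Y\rho$ and $Y(e_0-\rho)$ lie in $\widehat P$. Thus $AYA^T$ certifies $\iota(x)\in N(Q)$, and it is positive semidefinite if $Y$ is. This proves (8).

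Finally, choose $x\in\Gamma^r(\mathrm{FRAC}(H))\setminus\mathrm{STAB}(H)$. By (7) and $r$ applications of (8),
$$\iota(x)\in\Gamma^r(\mathrm{FRAC}(G))\setminus\mathrm{STAB}(G).$$
So $G$ has rank greater than $r$. ∎

## 7. Concluding remarks

Unless NP = coNP, t-perfect graphs have no polynomially checkable certificates of membership. In particular, no decomposition theorem for them can supply such certificates, even in the subcubic case.

Our construction is not planar, and we do not determine the complexity of recognising planar t-perfect graphs. We also do not show that strong t-perfection is in coNP.
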